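# Sensitivity analysis for matched studies with arbitrary outcomes: An average case analysis for every randomization test

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensitivity analysis in a matched observational study usually bounds the largest hidden bias in any matched set. Hasegawa and Small showed that, for McNemar's test with binary data, it is enough to bound the average bias. We give a finite sample average case analysis for every test statistic and every kind of outcome. It depends on one number: the expected number of matched sets whose assignments must be switched, starting from a randomized assignment, to reach a result as extreme as the one observed. In matched pairs the reference distribution is McNemar's binomial, whatever the statistic, with a correction of about 0.02 standard deviations at the 5% level. Other matched designs have a Normal reference distribution, and a larger correction allows dependence between pairs. For every sum statistic on $S$ sets, the resulting sensitivity value is within $O(S^{-1/2})$ of the exact one. We also determine the largest average bias that any procedure can rule out, give one test that attains it, and obtain an asymptotically optimal confidence limit for the number of pairs affected by treatment.

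**keywords:** causal inference; design sensitivity; hidden bias; isoperimetric inequality; randomization test; sensitivity analysis.

## 1. INTRODUCTION

### 1.1 Average bias as a standard of evidence

Since Cornfield et al. (1959), investigators have answered the charge of unmeasured confounding by asking how strong a confounder would have to be to explain their data. In the model of Rosenbaum (1987), strength is measured by a bound $\Gamma$ on the odds of treatment within every matched pair. A single subject who was certain to be treated violates every finite bound.

Hasegawa and Small (2017) removed this difficulty for binary outcomes. They observed that, by a theorem of Hoeffding (1956), the usual bound for McNemar's test remains valid when only the average assignment probability is restricted. Their argument needs a statistic that treats all pairs symmetrically. They noted that it fails for the signed rank test, and left non-binary outcomes for future work.

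Later work concerns sum statistics. Fogarty and Hasegawa (2019) bound the maximal and the expected bias in pairs, and obtain an asymptotically valid test from a quadratic program. Wu and Li (2023) bound quantiles of the biases, in finite samples for pairs and asymptotically for larger sets. Lin, Fogarty and Xu (2026) restrict the distribution of the unobserved covariate.

Three questions remain. Does an arbitrary randomization test, such as a multivariate or adaptive one, have an average case analysis that is valid in finite samples? Is there a reference distribution as simple as McNemar's? Which test withstands the most average bias? We answer all three. In matched pairs, every test can be converted to an equivalent count of favorable pairs, and that count can be referred to the binomial distribution.

### 1.2 Outline

Section 2 fixes notation and reviews the results we use. Section 3 proves the main bound, extends it to general matched sets and to dependent assignments, and shows how little it loses. Section 4 gives a closed form for signed score tests, finds the optimal test, and bounds the number of affected pairs.

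### 1.3 Motivating Example: Wilcoxon's test in 400 pairs

Consider a hypothetical study of 400 pairs, without ties, in which the ranks of the negative treated-minus-control differences sum to 14,460. With the usual Normal approximation, Wilcoxon's test remains significant at the 5% level up to a worst case bias of about $\Gamma=3.55$.

This number cannot be read as an average. Suppose that the 160 pairs with the largest absolute differences were certain to be positive and that the other 240 were randomized. The average probability of a positive difference is then $0.7$, or odds of $7/3$. The negative rank sum is symmetric about 14,460, so the p-value is at least $1/2$.

We will see that this study has an equivalent count of at least 280 favorable pairs out of 400. It is therefore significant under every pattern of hidden bias whose average, on the odds scale, is at most $1.9$.

## 2. NOTATION AND REVIEW

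### 2.1 Notation

There are $S$ matched sets. The assignment $Z_s$ in set $s$ takes values in a finite set $\Omega_s$, which covers pairs, multiple controls, full matching and matched doses. Let $W_s$ list the observed covariates and outcomes in set $s$, unit by unit. The outcomes may be of any kind. We condition on the matching and on the collection $\mathcal F$ of all potential outcomes and all observed and unobserved covariates.

In a randomized experiment, $Z=(Z_1,\dots,Z_S)$ would have a known law $Q=\prod_s Q_s$. Its actual law is $P=\prod_s P_s$, which is unknown. The *average bias* is
$$\bar\delta=\frac1S\sum_{s=1}^S\max_{B\subseteq\Omega_s}\{P_s(B)-Q_s(B)\},$$
the average total variation distance from randomization. The sensitivity model is $\bar\delta\le\delta$. Individual assignments may be deterministic.

In pairs, $Z_s\in\{0,1\}$ indicates that the first unit is treated, $Q_s$ is uniform, and $p_s=P(Z_s=1)$. The model becomes
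$$\frac1S\sum_{s=1}^S\max(p_s,1-p_s)\le\rho,\qquad \rho=\frac12+\delta=\frac{\Gamma'}{1+\Gamma'}<1 .$$
As in Fogarty and Hasegawa (2019), the direction of the bias in each pair is unrestricted.

Under Fisher's null hypothesis of no effect, $W_1,\dots,W_S$ are fixed, and a test statistic is any function $T(z)$ of the assignment. If $t$ is its observed value and $A=\{z:T(z)\ge t\}$, the exact p-value is $P(A)$. Any upper bound on $P(A)$ that holds throughout the model is a valid p-value.

Let $d(z,z')$ be the number of sets in which $z$ and $z'$ differ. Write $d(z,A)=\min_{z'\in A}d(z,z')$ and $A^k=\{z:d(z,A)\le k\}$. A function is *Lipschitz* if changing one coordinate changes it by at most 1.

### 2.2 Review: Hoeffding's theorem and bounded differences

Let $X'$ be a sum of $n$ independent Bernoulli variables, and let $X$ be binomial with $n$ trials and the same mean. Theorems 3 and 4 of Hoeffding (1956) give
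$$E\,\phi(X')\le E\,\phi(X)\quad\text{for convex }\phi, \tag{1}$$
$$\Pr(X'\ge c)\le\Pr(X\ge c)\quad\text{for integers }c\ge EX+1. \tag{2}$$
Inequality (2) is the average case analysis of McNemar's test. Hasegawa and Small state it for $c\ge EX$, but the added 1 is needed, as the probabilities $(1,0)$ with $c=1$ show.

A Lipschitz function $f$ of $S$ independent coordinates has variance at most $S/4$ (Efron and Stein, 1981). It also satisfies $Ee^{\lambda(f-Ef)}\le e^{\lambda^2S/8}$ for all real $\lambda$ (McDiarmid, 1989). Hence, for any $H$ such functions,
$$E\max_{h\le H}(f_h-Ef_h)\le\sqrt{(S\log H)/2}. \tag{3}$$
Coupling $P_s$ with $Q_s$ optimally in each set gives, for Lipschitz $f$,
$$E_Qf\le E_Pf+S\bar\delta. \tag{4}$$

## 3. FROM MCNEMAR'S TEST TO EVERY RANDOMIZATION TEST

### 3.1 Valid average case analysis: matched pairs

**Definition 1.** The *switching distance* of a nonempty event $A$ is $\Delta(A)=E_Q\,d(Z,A)$. In matched pairs, its *equivalent count* is $S/2+\Delta(A)$.

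The switching distance involves no unknown quantities. It runs in the opposite direction to the fragility index of Walsh et al. (2014), which counts the changes needed to undo an observed result. Barvinok and Samorodnitsky (2001) used the same expected distance to estimate the size of a set. If $T$ is Lipschitz and $A=\{T\ge t\}$, then $d(z,A)\ge t-T(z)$, so
$$\Delta(A)\ge t-E_QT. \tag{5}$$

Let $X$ be binomial with $S$ trials and success probability $\rho$. Set $G(c)=\Pr(X\ge c)$ for integer $c$, and interpolate linearly between integers.

**Theorem 2.** *In matched pairs, let $A\subseteq\{0,1\}^S$ be any nonempty event and let $c\ge\lceil S\rho\rceil+1$ be real. If*
$$S/2+\Delta(A)\ \ge\ E\max(X,c),$$
*then $P(A)\le G(c)$ for every $P$ with $\bar\delta\le\delta$.*

To use the theorem, solve $E\max(X,c)=S/2+\Delta(A)$ for $c$. Report $G(c)$ if $c\ge\lceil S\rho\rceil+1$, and report 1 otherwise. Any lower bound on $\Delta(A)$ may be substituted.

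The proof needs an isoperimetric inequality. For equal probabilities it is due to Bollobás and Leader (1991), who extended the theorem of Harper (1966). We need arbitrary probabilities, and we use the same kind of induction on fractional balls. Write $P_{\mathbf p}$ for the product law with probabilities $\mathbf p$, and $G_{\mathbf p}$ for the interpolated upper tail of $\sum_sZ_s$ under $P_{\mathbf p}$. A set is *increasing* if it is closed under changing zeros to ones.

**Lemma 3.** *If $A$ is increasing and $P_{\mathbf p}(A)>G_{\mathbf p}(c)$, then $P_{\mathbf p}(A^k)\ge G_{\mathbf p}(c-k)$ for every integer $k\ge0$.*

**Proof.** By continuity we may assume that all $p_s\in(0,1)$. Let $G_n$ be the interpolated tail of $Z_1+\dots+Z_n$, and let $f_n$ be the mass function of this sum. The relation
$$D_n\{G_n(c)\}=G_n(c-1),\qquad c\le n+1,$$
defines a continuous nondecreasing function $D_n$ on $[0,1]$. On the piece where $j<c<j+1$, its slope is $f_n(j-1)/f_n(j)$. This ratio increases with $j$ because $f_n$ is log-concave. Larger $j$ correspond to smaller arguments, so $D_n$ is concave.

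We show by induction that every nonempty increasing $A\subseteq\{0,1\}^n$ satisfies
$$P(A^1)\ge D_n\{P(A)\}. \tag{6}$$
The lemma follows by iterating (6). The case $n=0$ is trivial.

For the inductive step, put $D=D_{n-1}$, $p=p_n$ and $q=1-p$. Let $A_0\subseteq A_1$ be the sections of $A$ at $z_n=0$ and $z_n=1$, with probabilities $a_0\le a_1$. The section of $A^1$ at 1 contains $(A_1)^1$, and its section at 0 contains both $(A_0)^1$ and $A_1$. Therefore
$$P(A^1)\ge pD(a_1)+q\max\{D(a_0),a_1\}. \tag{7}$$
This also holds when $A_0$ is empty, since $A_1$ contains $(1,\dots,1)$ and so $a_1\ge D(0)$.

As $A$ contains $(1,\dots,1)$, we can choose $c\in[0,n]$ with $G_n(c)=P(A)$. Put $b_1=G_{n-1}(c-1)$ and $b_0=G_{n-1}(c)$. Then $D(b_0)=b_1$, and
$$pa_1+qa_0=pb_1+qb_0,\qquad G_n(c-1)=pD(b_1)+qD(b_0).$$
If $a_1\ge b_1$, the right side of (7) is at least $pD(b_1)+qb_1=G_n(c-1)$. Otherwise $b_0<a_0\le a_1<b_1$. The concave function $D$ lies above its chord on $[b_0,b_1]$, so $pD(a_1)+qD(a_0)\ge G_n(c-1)$. In both cases (6) holds. ∎

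**Proof of Theorem 2.** Relabel the units within pairs so that every $p_s\ge1/2$. This changes neither $Q$ nor $d$. Suppose that $P(A)>G(c)$.

*Step 1: reduce to an increasing event.* Start with $g=d(\cdot,A)$. For $s=1,\dots,S$ in turn, rearrange the two values of $g$ on each edge of the cube in direction $s$, placing the smaller one at $z_s=1$.

Each rearrangement preserves $E_Qg$. It preserves the Lipschitz property and any monotonicity in the other coordinates, because maxima and minima preserve them. It cannot decrease $P(g=0)$, because $g\ge0$ and $p_s\ge1/2$.

The final $g$ is therefore Lipschitz, nonincreasing, and takes nonnegative integer values. Moreover $E_Qg=\Delta(A)$, and $V=\{g=0\}$ is an increasing set with $P(V)>G(c)$.

*Step 2: apply the lemma.* Raise the probabilities to a vector $\mathbf p'\ge\mathbf p$ whose average is exactly $\rho$, and let $X'=\sum_sZ_s$ under $P_{\mathbf p'}$. Applying (2) at $\lfloor c\rfloor$ and $\lceil c\rceil$ gives
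$$P_{\mathbf p'}(V)\ge P(V)>G(c)\ge G_{\mathbf p'}(c).$$
Since $g\le k$ on $V^k$, Lemma 3 gives $P_{\mathbf p'}(g>k)\le1-G_{\mathbf p'}(c-k)$. The inequality is strict at $k=0$. Summing over $k$ and using (1),
$$E_{\mathbf p'}g<\sum_{k\ge0}\{1-G_{\mathbf p'}(c-k)\}=E(c-X')_+\le E(c-X)_+ .$$
The middle identity is the tail sum formula when $c$ is an integer, and both sides are linear between integers.

*Step 3: return to $Q$.* By (4),
$$S/2+\Delta(A)\le S\rho+E_{\mathbf p'}g<S\rho+E(c-X)_+=E\max(X,c).$$
This contradicts the hypothesis. ∎

**Remark 4.** For McNemar's test, the equivalent count is $E_Q\max(t,\sum_sZ_s)\ge t$. At $\Gamma'=1$, the theorem therefore holds with equality for every integer $t\in[\lceil S/2\rceil+1,S]$. For any $\Gamma'$, the price of covering all tests is the term $E\max(X,c)-c=E(X-c)_+$. At the 5% level in large samples, it moves the critical value from $1.645$ to $1.666$ binomial standard deviations.

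The weaker bound $\exp\{-2(\Delta-S\delta)_+^2/S\}$ follows from (4) and bounded differences, in the manner of Marton (1986), although we have not seen it used in sensitivity analysis. At the 5% level it needs $\Delta-S\delta\ge1.22\sqrt S$. At $\Gamma'=4$, Theorem 2 needs about $0.67\sqrt S$.

**Remark 5.** If $A$ is increasing, Step 1 is unnecessary and $Q$ can be replaced by any baseline $P_{\boldsymbol\pi}$. The theorem then holds under the model $\sum_s\max(p_s,\pi_s)\le S\rho$, with equivalent count $\sum_s\pi_s+E_{\boldsymbol\pi}d(Z,A)$. In Step 2, choose $\mathbf p'$ above both $\mathbf p$ and $\boldsymbol\pi$.

Taking $\boldsymbol\pi=0$ gives the signed average model of Hasegawa and Small. Taking $\pi_s=\Gamma/(1+\Gamma)$ bounds the average excess over a worst case bias $\Gamma$. This includes the model in which a given number of pairs are unrestricted (Rosenbaum, 1987; Wu and Li, 2023).

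### 3.2 Valid average case analysis: general matched sets

Let $N$ be standard Normal, with distribution function $\Phi$ and density $\varphi$.

**Theorem 6.** *In any matched design, let $A$ be any nonempty event and let $y$ be real. If*
$$\Delta(A)\ \ge\ S\delta+1+\tfrac12\sqrt{S+1+\log S}\;E\max(N,y),$$
*then $P(A)\le1-\Phi(y)$ for every $P$ with $\bar\delta\le\delta$.*

**Proof.** *Step 1: a Normal mixture.* Let $\xi$ be a random variable with $|\xi|\le h/2$, and put $F_r(u)=E\,\Phi(u-r\xi)$. We claim that
$$(\Phi^{-1}\circ F_1)'\ge e^{-h^2/8}. \tag{8}$$
This is a one-dimensional case of the heat flow estimates of Mikulincer and Shenfeld (2023), and we include the argument.

Let $f_r=\partial_uF_r$ and $m_r(u)=E(\xi\mid N+r\xi=u)$, with $N$ independent of $\xi$. Then $\partial_rF_r=-f_rm_r$, and
$$\partial_um_r=r\operatorname{Var}(\xi\mid N+r\xi=u)\le rh^2/4 .$$
Along a curve $u(r)$ on which $F_r$ is constant, $u'=m_r$. Hence $\frac{d}{dr}\log f_r\{u(r)\}=-\partial_um_r\ge-rh^2/4$. Integrating gives $f_1\{u(1)\}\ge e^{-h^2/8}\varphi\{u(0)\}$, where $\Phi\{u(0)\}=F_1\{u(1)\}$. This is (8).

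*Step 2: isoperimetry.* Put $h_1=2$ and $h_{n+1}=h_ne^{-h_n^2/8}$. Let $L_h(a)=\Phi\{\Phi^{-1}(a)+h\}$, which is increasing and concave. We show that every event in a product of $n$ finite probability spaces satisfies
$$P(A^1)\ge L_{h_n}\{P(A)\}. \tag{9}$$
For $n=1$ this is trivial. For the step from $n$ to $n+1$, put $h=h_n$. Let $a(\omega)$ be the probability of the section of $A$ at last coordinate $\omega$, and let $b=\max_\omega a(\omega)$. The cases $b=0$ and $b=1$ are trivial, so write $b=\Phi(x+h)$.

The section of $A^1$ at $\omega$ contains every section of $A$, as well as the 1-neighborhood of the section at $\omega$. Its probability is therefore at least $\max[b,L_h\{a(\omega)\}]=L_h\{a'(\omega)\}$, where $a'=\max\{a,\Phi(x)\}$ lies in $[\Phi(x),\Phi(x+h)]$.

Choose $\theta\in[0,1]$ so that $Ea'=F(x)$, where $F(u)=\theta\Phi(u+h)+(1-\theta)\Phi(u)$. Then $P(A)\le F(x)$, and concavity gives $P(A^1)\ge EL_h(a')\ge F(x+h)$. Up to translation, $F$ has the form $F_1$ in Step 1. So (8) gives
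$$\Phi^{-1}\{F(x+h)\}\ge\Phi^{-1}\{F(x)\}+h_{n+1},$$
which proves (9).

The numbers $v_n=4/h_n^2$ satisfy $v_1=1$ and $v_{n+1}=v_ne^{1/v_n}$. Thus $v_n+1\le v_{n+1}\le v_n+1+1/v_n$. It follows that $v_n\ge n$, and then that $v_S\le S+1+\log S$.

*Step 3.* Suppose that $P(A)>1-\Phi(y)$. Iterating (9),
$$E_Pd(Z,A)\le\sum_{k\ge0}\Phi(y-kh_S)<1+\frac1{h_S}\int_0^\infty\Phi(y-u)\,du=1+\frac{E\max(N,y)}{h_S}.$$
Together with (4), this contradicts the hypothesis. ∎

### 3.3 Valid average case analysis: dependent assignments

For pairs, independence can be dropped. The critical value then becomes a conditional tail mean, about $2.06$ binomial standard deviations at the 5% level.

**Theorem 7.** *In matched pairs, let $P$ be any joint law whose conditional probabilities $p_s=P(Z_s=1\mid Z_1,\dots,Z_{s-1})$ satisfy $\sum_s\max(p_s,1-p_s)\le S\rho$ almost surely. Let $A$ be nonempty and let $c\le S$ be an integer. If $S/2+\Delta(A)\ge E(X\mid X\ge c)$, then $P(A)\le\Pr(X\ge c)$.*

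**Proof.** Put $f=S/2+\Delta(A)-d(\cdot,A)$, which is Lipschitz with $E_Qf=S/2$. As in the prediction lemma of Cover (1965), its martingale expansion under $Q$ is
$$f(Z)=\sum_s\xi_s,\qquad \xi_s=\tfrac12+\theta_s\,(Z_s-\tfrac12),$$
where $\theta_s\in[-1,1]$ depends only on $Z_1,\dots,Z_{s-1}$. So $\xi_s\in[0,1]$, and its conditional mean under $P$ is at most $p_s^*=\max(p_s,1-p_s)$.

Let $\phi$ be increasing and convex. For $m\ge0$, let $V_j(x,m)=E\phi(x+Y)$, where $Y$ is binomial with $j$ trials and mean $\min(j,m)$. This function is increasing and convex in $x$. For $j=S-s+1$ and $m\ge p_s^*$,
$$E\{V_{j-1}(x+\xi_s,m-p_s^*)\mid Z_1,\dots,Z_{s-1}\}\le p_s^*V_{j-1}(x+1,m-p_s^*)+(1-p_s^*)V_{j-1}(x,m-p_s^*).$$
The right side is the expectation of $\phi$ at $x$ plus a sum of $j$ independent Bernoulli variables with mean at most $\min(j,m)$. By (1), it is at most $V_j(x,m)$.

Hence $V_{S-s}(\sum_{i\le s}\xi_i,\ S\rho-\sum_{i\le s}p_i^*)$ is a supermartingale, and $E_P\phi\{f(Z)\}\le E\phi(X)$. Take $\phi(x)=(x-c+1)_+$. Since $f=S/2+\Delta(A)$ on $A$,
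$$P(A)\{S/2+\Delta(A)-c+1\}\le\Pr(X\ge c)\{E(X\mid X\ge c)-c+1\}.\qquad∎$$

### 3.4 The accuracy of the bound

We return to independent assignments. Fix $\alpha<1/2$ and let $A=\{T\ge t\}$. The *sensitivity value* $\hat\delta$ is the supremum of the $\delta$ at which Theorem 2 (for pairs) or Theorem 6 (for other designs) gives $P(A)\le\alpha$. Set $\hat\delta=0$ if there is no such $\delta$. If $\hat\delta>\bar\delta$, the exact p-value is at most $\alpha$. So, under the null hypothesis,
$$P(\hat\delta>\bar\delta)\le\alpha. \tag{10}$$
There is also a constant $\kappa_\alpha$, depending only on $\alpha$, such that
$$\Delta(A)/S-\kappa_\alpha/\sqrt S\ \le\ \hat\delta\ \le\ \Delta(A)/S. \tag{11}$$
This is immediate for Theorem 6. For Theorem 2, the upper bound holds because $E\max(X,c)\ge S\rho$. For the lower bound, take $c=\lceil S\rho+1+\sqrt{S\log(1/\alpha)/2}\,\rceil$. Then $G(c)\le\alpha$ and $E\max(X,c)\le c+\sqrt S/4$.

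A *sum statistic* has the form $\sum_sq_s(z_s)$. The next result shows that, for such statistics, slightly more bias than $\hat\delta$ really does explain the data.

**Theorem 8.** *In any matched design, let $T$ be the maximum of $H$ sum statistics, and let $A=\{T\ge t\}$ be nonempty. There is a product law $P$ with $P(A)\ge1/2$ and*
$$S\bar\delta\le\Delta(A)+1+\sqrt S+\sqrt{(S\log H)/2}.$$

**Proof.** First let $H=1$. List all pairs $(s,\omega)$, $\omega\in\Omega_s$, in decreasing order of the gain $\max q_s-q_s(\omega)$. Given $z$, let $K_j(z)$ count the $s$ for which $(s,z_s)$ is among the first $j$ entries. Let $M_j(z)$ be obtained by moving each of these coordinates to a fixed maximizer of $q_s$. Under $Q$, the vector $M_j(Z)$ has a product law with $S\bar\delta\le E_QK_j$.

Take the least $j$ with $Q\{M_j(Z)\in A\}\ge1/2$. It exists because $A$ is nonempty. If $j=0$, take $P=Q$.

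Otherwise $M_{j-1}(Z)\notin A$ with probability above $1/2$. The map $M_{j-1}$ makes the $K_{j-1}(Z)$ most profitable changes, so on this event $d(Z,A)>K_{j-1}(Z)$. Both sides are Lipschitz, so their difference has standard deviation at most $\sqrt S$. A mean is within one standard deviation of a median, and therefore
$$E_QK_j\le E_QK_{j-1}+1\le\Delta(A)+\sqrt S+1 .$$

For general $H$, the event $A$ is a union of at most $H$ nonempty events $A_h$ of the kind just treated, and $d(\cdot,A)=\min_hd(\cdot,A_h)$. By (3), some $h$ has $\Delta(A_h)\le\Delta(A)+\sqrt{(S\log H)/2}$. Apply the first part to that $A_h$. ∎

By (11), $\hat\delta$ is within $O(\sqrt{(1+\log H)/S})$ of the value that exact maximization of $P(A)$ would give. No conditions on the scores or the sizes of the sets are needed.

## 4. CHOOSING AND INTERPRETING A TEST

### 4.1 Signed score tests

Consider $S$ pairs with nonzero differences. Let $T=\sum_sq_sz_s$ with $q_s\ge0$, labeling the units so that $z_s=1$ gives a positive treated-minus-control difference. Let $t^-=\sum_sq_s-t$, and suppose that $t>t^-$. Let $m$ be the least number of largest scores whose total is $t-t^-$, counting the last score fractionally.

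**Theorem 9.** *The equivalent count is at least $(S+m)/2$. Conversely, some $P$ with $S\bar\delta=\lceil m\rceil/2$ has $P(T\ge t)\ge1/2$. For Wilcoxon's test without ties, the equivalent count is at least $S-\sqrt{t^-}$.*

**Proof.** Let $\lambda>0$ be the $\lceil m\rceil$-th largest score, and put
$$T^\lambda(z)=\sum_s\min(q_s,\lambda)z_s+\sum_s(q_s-\lambda)_+ .$$
Then $T^\lambda\ge T$, and $T^\lambda/\lambda$ is Lipschitz. Since $\sum_s(q_s-\lambda)_+=t-t^--m\lambda$, we have $E_QT^\lambda=t-m\lambda/2$. Applying (5) to the larger event $\{T^\lambda\ge t\}$ gives $\Delta\ge m/2$.

For the converse, set $p_s=1$ for the $\lceil m\rceil$ largest scores and $p_s=1/2$ for the rest. Then $T$ is symmetric about a mean of at least $t$.

For Wilcoxon's test, the $S-m$ smallest ranks total $2t^-$. Hence $(S-m)^2/2\le2t^-\le(S-m+1)^2/2$, and the first inequality gives the claim. ∎

In the example of Section 1.3, $m=160$ and the equivalent count is at least 280. Theorem 2 gives a p-value below $0.05$ at $\Gamma'=1.9$.

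The theorem also converts published analyses. In large samples, Wilcoxon's worst case sensitivity value $\Gamma$ satisfies $2t^-/S^2\approx1/(1+\Gamma)$ (Zhao, 2019). By Theorem 9 and (11), its average case value satisfies $\sqrt{t^-}/S\approx1/(1+\Gamma')$. In the limit,
$$\Gamma'=\sqrt{2(1+\Gamma)}-1. \tag{12}$$

### 4.2 The test that withstands the most bias

Suppose that the $(W_s,Z_s)$ are independent draws from one distribution, with common $\Omega_s=\Omega_0$ and $Q_s=Q_0$. Let $W_s$ take values in any standard Borel space, and write $\Pr$ for this sampling law. Let $\eta(\cdot\mid w)$ be the conditional law of $Z_s$ given $W_s=w$, and put
$$\tilde\delta=E\max_{B\subseteq\Omega_0}\{\eta(B\mid W_s)-Q_0(B)\}.$$
In pairs, $1/2+\tilde\delta$ is the best possible accuracy in guessing which unit was treated from the observed covariates and outcomes. The limit of $\hat\delta$ is the average case version of the design sensitivity of Rosenbaum (2004).

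**Theorem 10.** *(a) Let $\hat\delta$ be any procedure that satisfies (10) for all fixed $W_1,\dots,W_S$ and all product laws $P$. Then, for $\epsilon>0$,*
$$\Pr(\hat\delta>\tilde\delta+\epsilon)\le\alpha+e^{-2S\epsilon^2}.$$

*(b) There is one sequence of statistics whose sensitivity value converges in probability to $\tilde\delta$ under every distribution of $(W_s,Z_s)$.*

**Proof.** (a) Given $W_1,\dots,W_S$, the data have exactly the law they would have under the null hypothesis with $P_s=\eta(\cdot\mid W_s)$. The corresponding $\bar\delta$ is an average of independent variables in $[0,1]$ with mean $\tilde\delta$. It exceeds $\tilde\delta+\epsilon$ with probability at most $e^{-2S\epsilon^2}$. Now apply (10).

(b) A *rule* $h$ assigns a subset $h(w)\subseteq\Omega_0$ to each $w$. Fix a countable algebra that generates the Borel sets, and enumerate the rules measurable with respect to it as $h_1,h_2,\dots$. Define
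$$T(z)=\max_{k\le S}\sum_{s=1}^S\big[\mathbb 1\{z_s\in h_k(W_s)\}-Q_0\{h_k(W_s)\}\big].$$
This statistic is Lipschitz, so (3) and (5) give $\Delta\ge t-\sqrt{(S\log S)/2}$.

For the rule $h^*(w)=\{\omega:\eta(\omega\mid w)>Q_0(\omega)\}$, each summand has mean $\tilde\delta$. Some $h_k$ agrees with $h^*$ outside a set of arbitrarily small probability. The law of large numbers and (11) then give $\liminf\hat\delta\ge\tilde\delta$ almost surely.

For the upper bound, (11) shows that sensitivity values at any two levels differ by $O(S^{-1/2})$. Apply (a) at an arbitrarily small level. ∎

The statistic in (b) is a classification accuracy, as in the two-sample tests studied by Kim et al. (2021). Here the rule is chosen and tested on the same data, at the cost of subtracting the randomization mean in (5).

The theorem is an analogue of Cornfield's inequality. To explain an association, hidden bias must make the assignment at least as predictable, on average, as the observed outcomes make it.

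For a scalar outcome in pairs, the sign test is optimal whenever, given $W_s$, the unit with the larger outcome is the more likely to be treated. This can reverse the usual ranking of tests. Suppose that treated and control outcomes are independent and Normal with equal variances, and that their difference is $N(1/2,1)$. The worst case design sensitivities are $2.24$ for the sign test and $3.17$ for Wilcoxon's test. The average case values are $2.24$ and, by (12), $1.89$.

### 4.3 Average case analysis for the number of affected pairs

We now drop the null hypothesis. Let $J$ be the set of pairs containing a unit whose potential outcomes differ. Compute $\hat\delta$ from any statistic, exactly as if there were no effect. Caughey et al. (2023) bound the number of affected units in experiments using rank statistics. Here both the statistic and the effects are arbitrary.

**Theorem 11.** *(a) In matched pairs, $P\{|J|/S\ge2(\hat\delta-\bar\delta)\}\ge1-\alpha$.*

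*(b) In the setting of Section 4.2, let $W_s$ consist of covariates shared by the pair and the two outcomes, with the units labeled at random. Let $0\le\delta<\tilde\delta$. Suppose that $\hat a$ is a $1-\alpha$ lower confidence limit for $|J|/S$ for every $\mathcal F$ and every $P$ with $\bar\delta\le\delta$. Then, for $\epsilon>0$,*
$$\limsup_{S\to\infty}\Pr\{\hat a>2(\tilde\delta-\delta)+\epsilon\}\le\alpha .$$

**Proof.** (a) Condition on the assignments in $J$. All observed outcomes are then fixed. The law of $Z$ is a product law with $p_s\in\{0,1\}$ on $J$, so its average bias is at most $\bar\delta+|J|/(2S)$. Apply (10).

(b) We construct populations that generate the given data distribution. Write $\eta=\eta(1\mid W_s)$. Given $W_s$, call the pair *determined* with probability $|2\eta-1|$, and in that case set $Z_s=\mathbb 1\{\eta>1/2\}$. Otherwise let $Z_s$ be a fair coin. This reproduces the law of $(W_s,Z_s)$, and a pair is determined with probability $2\tilde\delta$.

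Undetermined pairs are given no effect and $p_s=1/2$. Fix $\delta'\in(0,\delta)$, or $\delta'=0$ if $\delta=0$. Independently with probability $\delta'/\tilde\delta$, give a determined pair no effect and $p_s\in\{0,1\}$.

In the remaining determined pairs, random labeling makes $Z_s$ a fair coin independent of the shared covariates, the treated outcome and the control outcome. Give both units these two outcomes as their potential outcomes, and set $p_s=1/2$.

In this population $\bar\delta\to\delta'$ and $\limsup|J|/S\le2(\tilde\delta-\delta')$ almost surely. Also $\bar\delta\le\delta$ with probability tending to one. Apply the validity of $\hat a$, with $\delta'$ close to $\delta$. ∎

With the statistic of Theorem 10, the limit $2(\hat\delta-\delta)$ from part (a) converges to the bound in part (b), so it is asymptotically optimal. Part (a) holds for all assumed values of $\delta$ at once. It depends on allowing unbounded bias, since an affected pair is treated as a pair whose assignment was certain.

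## 5. DISCUSSION

Average case sensitivity analysis is available for every randomization test in a matched design. For pairs, the investigator computes an equivalent count and refers it to the binomial distribution. For signed score tests the computation is a single sort. For Lipschitz statistics it requires only the randomization mean.

Several limitations remain.

- The switching distance of a general statistic may be hard to compute, although any lower bound is valid.
- Theorem 8 shows first order sharpness only for maxima of sum statistics. For other statistics the bound is valid but may be conservative.
- The $O(\sqrt S)$ margin is set by the least favorable test. A large sample method built for one statistic, such as that of Fogarty and Hasegawa (2019), may use a smaller margin.
- The bounds say little for designs with only a few large strata.

The correction $E(X-c)_+$ in Theorem 2 is necessary at $\Gamma'=1$. We do not know whether it can be removed in finite samples when $\Gamma'$ is well above 1.
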